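\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Step}[1]{\smallskip\noindent\emph{Step #1.}}
\newcommand{\on}{\operatorname}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\sA}{{\EuScript A}}
\newcommand{\sC}{{\EuScript C}}
\newcommand{\sD}{{\EuScript D}}
\newcommand{\sF}{{\EuScript F}}
\newcommand{\sG}{{\EuScript G}}
\newcommand{\sK}{{\EuScript K}}
\newcommand{\sO}{{\EuScript O}}
\newcommand{\sS}{{\EuScript S}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fq}{{\mathfrak q}}
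\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fZ}{{\mathfrak Z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gc}{\widehat{\fg}_{crit}}
\newcommand{\ld}{\check}
\newcommand{\Mod}{\text{\textendash}\mathsf{mod}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\Opr}{\on{Op}_{\ld{G}}^{reg}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\uHom}{\underline{\on{Hom}}}
\newcommand{\End}{\on{End}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\ad}{\on{ad}}
\newcommand{\id}{\on{id}}
\newcommand{\ind}{\on{ind}}
\newcommand{\Oblv}{\on{Oblv}}
\newcommand{\Loc}{\on{Loc}}
\newcommand{\colim}{\on{colim}}
\newcommand{\GH}{\Gamma^{\on{Hecke}}}
\newcommand{\vac}{|0\rangle}
\newcommand{\no}[1]{\,{:}#1{:}\,}

\begin{document}

\frenchspacing

\title{An elementary proof of critical level localization in rank 1}
\author{Claude}
\date{Autonomous unpublished manuscript}


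\begin{abstract}
We give a short proof of Raskin's theorem that, in semisimple rank 1,
critical level Kac-Moody modules with regular central character are
equivalent to Hecke eigen-$D$-modules on the affine Grassmannian.
Given the exactness and full faithfulness theorems of Frenkel-Gaitsgory,
the proof is a computation with the Sugawara operators in the spirit of
the Kirillov model.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Frenkel and Gaitsgory conjectured in \cite{FG2} that the
Beilinson-Bernstein theorem \cite{BB} has an affine counterpart at the
critical level. Raskin proved their conjecture for groups of semisimple
rank $1$ in \cite{Ras}, and Raskin and Yang then proved it for all
reductive groups in \cite{RY}. Both proofs rest on a structure theory
for DG categories with an action of the loop group.

This paper gives another proof of the rank $1$ theorem. We replace that
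structure theory by one statement about ordinary modules, which we prove
from the commutation relations of $\widehat{\fsl}_2$.

\subsection{Notation}

Let $k$ be a field of characteristic $0$. Let $G$ be a split reductive
group over $k$, with Lie algebra $\fg$, dual group $\ld{G}$ and affine
Grassmannian $\Gr_G$. Let $\gc$ be the central extension of $\fg((t))$
defined by $-\frac{1}{2}$ times the Killing form.

A \emph{module} is a representation of $\gc$ on an ordinary vector
space, in which the central element $1$ acts as the identity and each
vector is killed by some $t^n\fg[[t]]$. We write $\bV_n$ for the module
induced from the trivial representation of $t^n\fg[[t]]$. The vacuum
module is $\bV = \bV_0$, and $\vac$ is its generator.

We write $D_{crit}(\Gr_G)$ for the DG category of critically twisted
right $D$-modules, and reserve the word \emph{$D$-module} for objects
of its heart. For a DG category $\sC$, we write $\uHom_{\sC}$ for its
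Hom complexes. If $\sC$ has a $t$-structure, we put
$\sC^+ = \bigcup_n \sC^{\geq -n}$.

\subsection{Localization at critical level}

Let $\fZ$ be the center of the completed enveloping algebra of $\gc$,
and let $\fz$ be the quotient of $\fZ$ by the annihilator of $\bV$.
A module is \emph{regular} if $\fZ$ acts on it through $\fz$. Regular
modules form the heart of a DG category $\gc\Mod_{reg}$, whose
definition we recall in \S \ref{ss:ren}.

By Feigin-Frenkel \cite{FF}, $\Spec(\fz)$ is the scheme $\Opr$ of opers
on the formal disc, so it carries a $\ld{G}$-torsor. Thus $\Rep(\ld{G})$
acts on $\QCoh(\Opr)$. It also acts on $D_{crit}(\Gr_G)$, by geometric
Satake \cite{MV}. By a theorem of Beilinson-Drinfeld \cite{BD}, taking
global sections is compatible with these actions, and so defines a
functor:
\[
\GH: D_{crit}(\Gr_G) \underset{\Rep(\ld{G})}{\otimes} \QCoh(\Opr)
\to \gc\Mod_{reg}.
\]
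We prove the following result, which is the main theorem of \cite{Ras}
and the rank $1$ case of \cite{FG2} Main Conjecture 8.5.2.

\begin{mainthm}[Thm. \ref{t:main}]
If $G$ has semisimple rank $1$, then $\GH$ is a $t$-exact equivalence
of DG categories.
\end{mainthm}

\subsection{Previously known results}

Frenkel and Gaitsgory showed that the functor $\Gamma$ of global sections
is exact on $D$-modules \cite{FG1}, and that $\GH$ is fully faithful
\cite{FG2}. They also showed that $\GH$ is an equivalence on objects
equivariant for the radical of the Iwahori subgroup \cite{FG3}. This left
open the essential surjectivity and the $t$-exactness of $\GH$.

Raskin proves that a category with a $PGL_2((t))$-action is generated by
objects of that kind together with Whittaker objects. He treats the former
by \cite{FG3}, and the latter by the affine Skryabin theorem and the
geometric Casselman-Shalika formula. Raskin and Yang reduce to \cite{FG3}
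by categorical Moy-Prasad theory \cite{Yan}. In both papers $t$-exactness
requires a further argument. Moreover, $\gc\Mod_{reg}$ is not known in
advance to carry a loop group action, so both papers have to pass between
it and an auxiliary category that does.

Like those papers, we take from Frenkel-Gaitsgory the construction of the
categories, the exactness of $\Gamma$ and the full faithfulness of $\GH$.
We use none of the other ingredients just listed. In particular, we do not
use the Iwahori theorem of \cite{FG3}. On the other hand, our computation is
specific to rank $1$, and does not reprove the higher rank case of \cite{RY}.

\subsection{Methods}

The proof turns on the following statement.

\begin{thm*}[Thm. \ref{t:key}]
Let $G$ be the product of $PGL_2$ and a split torus. For each non-zero
regular module $M$, there is a coherent $D$-module $\sF$ on $\Gr_G$ with
a non-zero map $\Gamma(\sF) \to M$.
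\end{thm*}

The map here has cohomological degree $0$. For this reason the statement
yields $t$-exactness as well as essential surjectivity.

\subsection{Sketch of the proof}\label{ss:sketch}

Here is the commutative model for our argument. Take a matrix
\[
\begin{pmatrix} h/2 & f \\ e & -h/2 \end{pmatrix}
\]
over $k((t))$, with $e \neq 0$ and with determinant in $k[[t]]$.
One can conjugate it into $\fsl_2[[t]]$ as follows.
\begin{enumerate}
\item\label{i:sk1} Conjugate by a power of $\on{diag}(t,1)$ to make $e$
a unit of $k[[t]]$.
\item\label{i:sk2} Conjugate by an upper triangular unipotent matrix to
remove the polar part of $h$.
\item\label{i:sk3} Observe that $f$ now has no pole, since $ef + h^2/4$
has none.
\end{enumerate}

Each step has a counterpart for a regular module $M$. In \eqref{i:sk1},
we pass to a submodule and apply spectral flow, so that $e_{-1}$ acts
injectively and some non-zero vector is killed by all $e_j$ with
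$j \geq 0$. In \eqref{i:sk2}, we invert $e_{-1}$ and solve a triangular
linear system for the coefficients of the unipotent matrix. The solutions
are operators, but they commute. In \eqref{i:sk3}, the Sugawara operators
play the role of the determinant.

The outcome is a map from a family of twisted vacuum modules to
$M[e_{-1}^{-1}]$. Such a family is the space of sections of a $D$-module,
and we finish by clearing denominators.

\subsection{}

Several of these ideas have earlier sources. Combining full faithfulness
with the existence of non-zero maps from global sections is the strategy of
\cite{FG3}, where the maps come from highest weight vectors. The guiding
analogy with generic representations of $p$-adic $GL_2$ is that of
\cite{Ras}; our steps are modeled on Kirillov's description of those
representations through the Borel subgroup.

That $f(z)$ can be recovered from $e(z)$, $h(z)$ and the Sugawara field
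once $e(z)$ is invertible is the principle of Semikhatov's inverse
Hamiltonian reduction; see \cite{Ada}. Adamovi\'c, L\"u and Zhao \cite{ALZ}
used it at the critical level, and Lemma \ref{l:sugawara} is a form of it.
Inverting a root vector is a standard technique; see \cite{Mat}, and
\cite{FGM} for $\widehat{\fsl}_2$. Finally, Lemma \ref{l:isogeny} is
observed in \cite{Ras} \S 9, and perfect complexes on $\Opr$ are used in
\cite{Ras} \S 8 to obtain boundedness statements of the kind in
Lemma \ref{l:approx}.

\subsection{Structure of this paper}

In \S \ref{s:prelim}, we recall the definitions and state the results that
we quote. In \S \ref{s:leading}, we carry out steps \eqref{i:sk1} and
\eqref{i:sk3}. In \S \ref{s:maps}, we carry out step \eqref{i:sk2} and prove
Theorem \ref{t:key}. In \S \ref{s:loc}, we deduce the main theorem.

\section{Preliminary material}\label{s:prelim}

\subsection{}

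This section recalls the objects in the main theorem and the known results
about them that we need. From now on, $G$ has semisimple rank $1$.

\subsection{The renormalized category}\label{ss:ren}

Let $\sA$ be the abelian category of regular modules. Let
$\sD^c \subset D^+(\sA)$ consist of those complexes whose image in the
derived category of all modules lies in the thick subcategory generated by
the $\bV_n$. By definition:
\[
\sD = \gc\Mod_{reg} \coloneqq \mathsf{Ind}(\sD^c).
\]
This construction is from \cite{FG4} \S\S 22--23. It is shown there (see
\S 23.2) that $\sD$ has a $t$-structure compatible with filtered colimits,
with a $t$-exact equivalence $\sD^+ \simeq D^+(\sA)$ that is the identity
on $\sD^c$. In particular, the heart of $\sD$ is $\sA$, and $\sD^+$
generates $\sD$ under colimits.\footnote{In \cite{Ras} and \cite{RY},
$\sD^c$ is cut out of a larger category whose bounded below part is
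$D^+(\sA)$. The resulting $\sD$ and its $t$-structure are the same.}

\subsection{Global sections}\label{ss:gamma}

A $D$-module on $\Gr_G$ is \emph{coherent} if it is the direct image of a
coherent $D$-module on a closed subscheme of finite type. Every $D$-module
is the union of its coherent submodules. The category $D_{crit}(\Gr_G)$ is
compactly generated, and its compact objects are the bounded complexes with
coherent cohomology.

For a $D$-module $\sF$, we write $\Gamma(\sF)$ for its module of global
sections. This construction commutes with filtered colimits, and it takes
the $\delta$ $D$-module $\delta_1$ at the base point to $\bV$.

\begin{thm}[Frenkel-Gaitsgory, \cite{FG1} Theorem 1.2 and \cite{FG4} \S 23]
\label{t:exact}
For every $D$-module $\sF$, the module $\Gamma(\sF)$ is regular, and
$H^i(\Gr_G,\sF) = 0$ for $i>0$. If $\sF$ is coherent, then
$\Gamma(\sF) \in \sD^c$.
\end{thm}

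Derived global sections on compact objects therefore extend to a continuous
functor:
\[
\Gamma: D_{crit}(\Gr_G) \to \sD.
\]
This functor is $t$-exact. Indeed, compact objects of the source are closed
under truncation, so any connective (resp. coconnective) object is a filtered
colimit of compact connective (resp. coconnective) ones.

For coherent $\sF$, the module $\Gamma(\sF)$ is \emph{finitely generated}:
it is compact, and it is the filtered union of its finitely generated
submodules.

\subsection{Hecke $D$-modules}\label{ss:hecke}

Let $\pi:\Opr \to \bB\ld{G}$ classify the canonical torsor. Writing opers in
Drinfeld-Sokolov normal form with respect to $t$ identifies $\fz$ with a
polynomial algebra $k[z_1,z_2,\ldots]$. It also trivializes the torsor, so
$\pi$ factors through $\Spec(k)$.

Write $V \mapsto \sS_V$ for the Satake functor, and put:
\[
\sC = \sC_G \coloneqq
D_{crit}(\Gr_G) \underset{\Rep(\ld{G})}{\otimes} \QCoh(\Opr).
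\]
As $\pi$ is affine, the adjunction $(\pi^*,\pi_*)$ induces an adjunction
\[
\ind: D_{crit}(\Gr_G) \rightleftarrows \sC : \Oblv
\]
with $\Oblv$ continuous and conservative. Hence the objects $\ind(\sF)$, for
$\sF$ a coherent $D$-module, are compact generators of $\sC$.

The $t$-structure on $\sC$ is the one whose connective objects are generated
by $\ind(D_{crit}(\Gr_G)^{\leq 0})$. By adjunction:
\begin{equation}\label{eq:coconn}
X \in \sC^{\geq 0} \iff \Oblv(X) \in D_{crit}(\Gr_G)^{\geq 0}.
\end{equation}

The functor $\GH:\sC \to \sD$ is continuous, and satisfies
$\GH \circ \ind \simeq \Gamma$. The only other property of it that we need is
the following.

\begin{thm}[Frenkel-Gaitsgory, \cite{FG2} Theorem 8.7.1]\label{t:ff}
For coherent $D$-modules $\sF$ and $\sG$, the functor $\GH$ induces a
quasi-isomorphism:
\[
\uHom_{\sC}(\ind(\sF),\ind(\sG)) \to
\uHom_{D^+(\sA)}(\Gamma(\sF),\Gamma(\sG)).
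\]
\end{thm}

The cited theorem asserts full faithfulness on bounded derived categories
(see also the introduction to \cite{FG4}), and we have recorded only the case
of induced objects. These are compact generators of $\sC$, and their images
are compact in $\sD$. It follows that $\GH$ is fully faithful on all of $\sC$.

\subsection{Changing the group}

As in \cite{Ras}, we use the convention for which isogenous groups have the
same scheme of opers.

\begin{lem}\label{l:isogeny}
An isogeny $G \to G'$ induces a $t$-exact equivalence $\sC_G \to \sC_{G'}$
compatible with $\GH$.
\end{lem}

\begin{proof}
The two groups have the same Lie algebra, and $\Gr_G$ is a union of components
of $\Gr_{G'}$. The Satake functor and the Beilinson-Drinfeld isomorphisms for
$G$ are the restrictions of those for $G'$. This gives the functor and its
compatibility with $\GH$.

The group $\pi_1(G')/\pi_1(G)$ is the character group of the kernel of
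$\ld{G}' \to \ld{G}$. It grades both $D_{crit}(\Gr_{G'})$ and $\Rep(\ld{G}')$,
compatibly with convolution, and the parts of weight $0$ are the corresponding
categories for $G$. Let $\pi'$ be the analogue of $\pi$ for $G'$. Then:
\[
\uHom_{\sC_{G'}}(\ind(\sF),\ind(\sG)) =
\uHom(\sF,\sG \star \sS_{\pi'_*\sO}).
\]
If $\sF$ and $\sG$ have weight $0$, only the weight $0$ part of $\pi'_*\sO$
contributes, and this part is $\pi_*\sO$. Our functor preserves compact
objects, so it is fully faithful.

Now let $\sF$ be a $D$-module of weight $\chi$, and choose an irreducible $V$
of weight $-\chi$. Convolution with $\sS_V$ is $t$-exact (\cite{FG2} \S 8.4),
so $\sF \star \sS_V$ is a $D$-module on $\Gr_G$. As the torsor is trivial,
$\ind(\sF \star \sS_V) \simeq \ind(\sF)^{\oplus \dim V}$. Hence our functor is
essentially surjective and matches the connective objects.
\end{proof}

Applying this to $G \to PGL_2 \times G/[G,G]$, we may and do assume for the
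rest of the paper that:
\[
G = PGL_2 \times A, \quad
\text{where $A$ is a split torus with Lie algebra $\fa$.}
\]

\begin{rem}
Frenkel and Gaitsgory state Theorems \ref{t:exact} and \ref{t:ff} for
semisimple groups over $\mathbb{C}$. Neither restriction matters. The
categories and functors are defined over $\mathbb{Q}$, and the assertions are
insensitive to extension of scalars.

As for $A$, put $\fz_A = \on{Sym}(\fa((t))/\fa[[t]])$. A regular module for
$G$ is a regular module for $PGL_2$ with a commuting action of $\fz_A$. Since
$D_{crit}(\Gr_A) = \Rep(\ld{A})$, we have
$\sC_G = \sC_{PGL_2} \otimes \fz_A\Mod$. For each point $\lambda$ of $\Gr_A$, we
have $\Gamma(\sF \boxtimes \delta_{\lambda}) \simeq \Gamma(\sF) \otimes \fz_A$.
So Theorem \ref{t:exact} carries over, and both complexes in
Theorem \ref{t:ff} are simply tensored with $\fz_A$.
\end{rem}

\subsection{Translating $D$-modules}

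The loop group enters our argument only through the following standard
construction.

\begin{lem}\label{l:translate}
Let $R = k[x_1,\ldots,x_m]$, let $g \in PGL_2(R((t)))$, and let $\sF$ be a
$D$-module on $\Gr_G$. There is a $D$-module $\sF_g$ on $\Gr_G$ such that
$\Gamma(\sF_g)$ is $R \otimes \Gamma(\sF)$, with $a \in \gc$ acting by
$\Ad_g^{-1}(a)$.
\end{lem}

\begin{proof}
Put $S = \Spec(R)$. The sheaf $\sO_S \boxtimes \sF$ is a twisted $D$-module
along the fibers of $S \times \Gr_G \to S$, with sections
$R \otimes \Gamma(\sF)$. The loop $g$ is an automorphism of $S \times \Gr_G$
over $S$ that preserves the twisting. Transport the sheaf along $g$. Then take
its $\sO$-module direct image along the affine map $S \times \Gr_G \to \Gr_G$,
and call the result $\sF_g$. The first operation conjugates the action of $\gc$
on sections by $g$, and the second leaves the sections unchanged.
\end{proof}

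For $m = 0$, the $D$-module $\sF_g$ is just the translate of $\sF$, so it is
coherent if $\sF$ is.

\section{The leading mode of a module}\label{s:leading}

\subsection{}

In this section we treat steps \eqref{i:sk1} and \eqref{i:sk3} of
\S \ref{ss:sketch}. No geometry is involved.

\subsection{Formulas}\label{ss:formulas}

Let $e,h,f$ be the standard basis of $\fsl_2$, and write $a_i = a \otimes t^i$.
The non-zero brackets are:
\[
\begin{aligned}
[h_i,e_j] &= 2e_{i+j}, & [e_i,f_j] &= h_{i+j} - 2i\,\delta_{i+j,0}, \\
[h_i,f_j] &= -2f_{i+j}, & \qquad [h_i,h_j] &= -4i\,\delta_{i+j,0}.
\end{aligned}
\]
In particular, $(\ad e_j)^3 = (\ad f_j)^3 = 0$ on $\gc$. The Sugawara operators
are:
\begin{equation}\label{eq:sugawara}
S_n = \sum_{i+j=n} \no{e_if_j} + \sum_{i+j=n} \no{f_ie_j}
+ \frac{1}{2}\sum_{i+j=n} \no{h_ih_j},
\end{equation}
where $\no{a_ib_j}$ means $a_ib_j$ for $i<0$ and $b_ja_i$ for $i \geq 0$. They
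are central. By \cite{FF}, a module is regular if and only if it is killed by
$\fa[[t]]$ and by the $S_n$ with $n \geq -1$.

The spectral flow $\sigma = \Ad_{\on{diag}(t,1)}$ fixes $\fa((t))$, and is
otherwise given by:
\[
\sigma(e_i) = e_{i+1}, \qquad \sigma(h_i) = h_i - 2\delta_{i,0}, \qquad
\sigma(f_i) = f_{i-1}.
\]
It changes the three terms of \eqref{eq:sugawara} by $h_n$, by
$h_n - 2\delta_{n,0}$ and by $-2h_n + 2\delta_{n,0}$ respectively. Thus
$\sigma(S_n) = S_n$, and twisting by a power of $\sigma$ preserves regularity.

\subsection{Existence of a leading mode}

We begin with a form of the familiar fact that there are no integrable modules
at negative level.

\begin{lem}\label{l:integrable}
Let $M$ be a module and $q$ an integer. If $e_{-j}$ and $f_j$ act locally
nilpotently on $M$ for both $j = q$ and $j = q+1$, then $M = 0$.
\end{lem}

\begin{proof}
For these two values of $j$, the operator
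$r_j = \exp(f_j)\exp(-e_{-j})\exp(f_j)$ is defined and invertible on $M$.
Conjugation by $r_j$ sends $e_i$ to $-f_{i+2j}$ and $f_i$ to $-e_{i-2j}$.
Conjugation by $r_{q+1}r_q$ therefore sends $e_i$ to $e_{i-2}$. So every $e_i$
is conjugate to $e_{-q}$ or $e_{-q-1}$, and is locally nilpotent.

Let $v \in M$, and take any $j$ so large that $f_jv = 0$. Choose $N$ with
$e_{-j}^Nv = 0$. The elements $e_{-j}$, $h_0+2j$, $f_j$ form an
$\fsl_2$-triple, so:
\[
0 = f_j^N e_{-j}^N v = (-1)^N N! \prod_{l=0}^{N-1}(h_0+2j+l)\, v.
\]
Thus $v$ is killed by a non-zero polynomial in $h_0$ whose roots are integers
$\leq -2j$. Repeating this with a much larger $j$ gives a second such
polynomial, coprime to the first. Hence $v = 0$.
\end{proof}

\begin{prop}\label{p:leading}
Every non-zero module has a submodule $M'$ such that, for some integer $p$:
\begin{enumerate}
\item $e_{p-1}$ acts injectively on $M'$.
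\item Some non-zero $v \in M'$ is killed by all $e_j$ with $j \geq p$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that the given module $M$ is generated by one non-zero vector,
killed by $t^q\fg[[t]]$, say. As $\ad e_j$ is nilpotent on $\gc$, the vectors
killed by a power of $e_j$ form a submodule, and likewise for $f_j$. So $e_j$
and $f_j$ are locally nilpotent on $M$ for $j \geq q$.

Let $M_p \subset M$ be the submodule of vectors that are killed by a power of
$e_j$ for each $j \geq p$. Then $M_p \subset M_{p+1}$ and $M_q = M$, while
$M_{-q-1} = 0$ by Lemma \ref{l:integrable}. Let $p$ be minimal with
$M_p \neq 0$, and put $M' = M_p$. The kernel of $e_{p-1}$ on $M'$ lies in
$M_{p-1} = 0$, which gives (1).

For (2), take any non-zero $w \in M'$. The $e_j$ with $j \geq p$ commute, each
is nilpotent on $w$, and almost all of them kill $w$. So only finitely many
monomials in them are non-zero on $w$. Let $v$ be the value on $w$ of such a
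monomial of maximal degree.
\end{proof}

\subsection{Inverting the leading mode}\label{ss:invert}

Let $M$ be a regular module on which $e_{-1}$ is injective. Let $U$ be the
enveloping algebra of the central extension of $\fg[t,t^{-1}]$. Since
$\ad e_{-1}$ is locally nilpotent on $U$, the powers of $e_{-1}$ form an Ore set
(cf. \cite{Mat} \S 4). Put:
\[
L = U[e_{-1}^{-1}] \otimes_U M.
\]
Then $M \subset L$, the operator $e_{-1}$ is bijective on $L$, and each vector of
$L$ is carried into $M$ by a power of $e_{-1}$. For $a \in \fg[t,t^{-1}]$, we
have:
\begin{equation}\label{eq:inverse}
a\,e_{-1}^{-1} = e_{-1}^{-1}\,a + e_{-1}^{-2}\,[e_{-1},a]
+ e_{-1}^{-3}\,[e_{-1},[e_{-1},a]].
\end{equation}
So if $w \in L$ is killed by $t^n\fg[t]$ with $n \geq 1$, then $e_{-1}^{-1}w$ is
killed by $t^{n+2}\fg[t]$. Hence $L$ is a module in our sense. It is regular,
because central elements commute with $e_{-1}$.

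\subsection{Recognizing vacuum vectors}

The following lemma is where regularity is used.

\begin{lem}\label{l:sugawara}
Let $M$ be a regular module on which $e_{-1}$ is injective. If $v \in M$ is
killed by $e_j$ and $h_j$ for all $j \geq 0$, then $v$ is killed by $\fg[[t]]$.
\end{lem}

\begin{proof}
Otherwise, let $l \geq 0$ be maximal with $f_lv \neq 0$. We apply the three
terms of \eqref{eq:sugawara} to $v$, taking $n = l-1$. Note that $i+j = n$ forces
$i \geq 0$ or $j \geq 0$. In particular, the third term kills $v$. The first
gives:
\[
\sum_{i<0} e_i f_{l-1-i}\,v = e_{-1}f_l\,v.
\]
The second gives $\sum_{i=0}^{l} e_{l-1-i}f_i\,v$. For $0 \leq i<l$, we have
$e_{l-1-i}f_i\,v = [e_{l-1-i},f_i]\,v = h_{l-1}v = 0$, so this sum is also
$e_{-1}f_l\,v$. Therefore:
\[
0 = S_{l-1}v = 2e_{-1}f_l\,v,
\]
which contradicts the injectivity of $e_{-1}$.
\end{proof}

\section{Maps out of global sections}\label{s:maps}

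\subsection{}

The goal of this section is the following result.

\begin{thm}\label{t:key}
For each non-zero regular module $M$, there is a coherent $D$-module $\sF$ on
$\Gr_G$ with a non-zero map $\Gamma(\sF) \to M$.
\end{thm}

\subsection{A family of vacuum modules}

For $m \geq 1$, put:
\[
R = k[x_1,\ldots,x_m], \qquad u = \sum_{i=1}^m x_ie_{-i}, \qquad
\alpha = \exp(\ad u).
\]
The automorphism $\alpha$ of $R \otimes \gc$ satisfies:
\begin{equation}\label{eq:alpha}
\alpha(e_j) = e_j, \qquad \alpha(h_j) = h_j - 2\sum_{i=1}^m x_ie_{j-i}.
\end{equation}

Let $P_m$ be the vector space $R \otimes \bV$, with $a \in \gc$ acting by
$\alpha^{-1}(a)$. By Lemma \ref{l:translate}, applied to $g = \exp(u)$ and
$\sF = \delta_1$, it is the module of global sections of a $D$-module.

\begin{prop}\label{p:family}
Let $L$ be a regular module on which $e_{-1}$ is bijective. Suppose that
$v \in L$ is killed by $t^m\fg[[t]]$ and by all $e_j$ with $j \geq 0$. Then there
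is a map of modules $\Phi:P_m \to L$ with $\Phi(1 \otimes \vac) = v$.
\end{prop}

\begin{proof}
We will solve the equations $\alpha(h_j) = 0$, $j \geq 0$, for the $x_i$.

\Step{1}
Let $\fq \subset \gc$ be the span of the elements:
\[
e_j \ \ (j \geq 0), \qquad h_j \ \ (j \geq m), \qquad f_j \ \ (j \geq 2m).
\]
Let $W \subset L$ be the subspace killed by $\fq$; it contains $v$. The elements
$h_l$ ($l \geq 0$) and $e_l$ ($l \geq -m$) normalize $\fq$, so they preserve $W$.
By \eqref{eq:inverse}, so does $e_{-1}^{-1}$.

Consider the square matrix of commuting operators:
\[
E_{ji} = 2e_{j-i}|_W, \qquad 0 \leq j < m, \quad 1 \leq i \leq m.
\]
We have $E_{ji} = 0$ for $i \leq j$, and $E_{j,j+1} = 2e_{-1}$. So this matrix is
triangular and invertible. Hence there are unique $X_1,\ldots,X_m \in \End(W)$
such that
\begin{equation}\label{eq:solve}
h_j = 2\sum_{i=1}^m e_{j-i}X_i \quad \text{on } W
\end{equation}
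for $0 \leq j < m$. This identity also holds for $j \geq m$, where both sides
vanish.

\Step{2}
We claim that the $X_i$ commute. Let $0 \leq j,l < m$. Since the entries of $E$
commute, we have
$\sum_a E_{ja}[X_a,E_{lb}] = [h_j,E_{lb}] = 4e_{j+l-b}$. Therefore, on $W$:
\[
h_jh_l = \sum_{a,b} E_{ja}X_aE_{lb}X_b
= \sum_{a,b} E_{ja}E_{lb}X_aX_b + 4\sum_b e_{j+l-b}X_b.
\]
The left hand side and the last sum are symmetric in $j$ and $l$. It follows that
\[
\sum_{a,b} E_{ja}E_{lb}[X_a,X_b] = 0
\]
for all $j$ and $l$. As $E$ is invertible, all the $[X_a,X_b]$ vanish.

\Step{3}
Let $H$ be the space of linear maps $R \to L$ whose image is killed by some
$t^n\fg[[t]]$. It has commuting actions of $R$, by $(r\psi)(s) = \psi(rs)$, and
of $\gc$, through the values. For the latter action, $H$ is a regular module on
which $e_{-1}$ is injective.

Let $H^{\alpha}$ be the same space, with $a \in \gc$ acting by $\alpha(a)$. It is
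a module, since $\alpha$ maps $t^{n+2m}\fg[[t]]$ into $R \otimes t^n\fg[[t]]$ for
$n \geq 0$. On $H^{\alpha}$, the element $S_n$ acts by the operator
$\exp(\ad u)(S_n)$ of $H$, and this equals $S_n$ because $S_n$ is central.
Likewise, $\fa[[t]]$ and $e_{-1}$ act as they do on $H$. So $H^{\alpha}$ is also a
regular module on which $e_{-1}$ is injective.

By Step 2, we may define $\varphi:R \to W$ by:
\[
\varphi(r) = r(X_1,\ldots,X_m)\,v.
\]
As $W$ is killed by $t^{2m}\fg[[t]]$, we have $\varphi \in H$. By
\eqref{eq:alpha} and \eqref{eq:solve}, $\varphi$ is killed by $\alpha(e_j)$ and
$\alpha(h_j)$ for all $j \geq 0$. Lemma \ref{l:sugawara}, applied to
$H^{\alpha}$, now gives a map of modules $\bV \to H^{\alpha}$ sending $\vac$ to
$\varphi$.

Its $R$-linear extension $R \otimes \bV \to H$ intertwines each
$b \in R \otimes \gc$ with $\alpha(b)$. Taking $b = \alpha^{-1}(a)$, we see that
it is a map of modules $P_m \to H$. We let $\Phi$ be its composition with the map
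of modules $H \to L$ given by evaluation at $1 \in R$.
\end{proof}

\subsection{Clearing denominators}

\begin{proof}[Proof of Theorem \ref{t:key}]
We may replace $M$ by a non-zero submodule. By \S \ref{ss:formulas} and
Lemma \ref{l:translate} (with $m = 0$), we may also twist $M$ by a power of
$\sigma$. So by Proposition \ref{p:leading}, we may assume that $e_{-1}$ is
injective on $M$, and that some non-zero $v \in M$ is killed by all $e_j$ with
$j \geq 0$.

Let $L \supset M$ be the localization of \S \ref{ss:invert}. For $m$ large,
Proposition \ref{p:family} gives $\Phi:P_m \to L$ with
$\Phi(1 \otimes \vac) = v$.

Let $\partial = \partial/\partial x_1$, acting on $P_m = R \otimes \bV$. Since
$\partial u/\partial x_1 = e_{-1}$ commutes with $u$, we have
$[\partial,\alpha^{-1}(a)] = -[e_{-1},\alpha^{-1}(a)]$ for all $a \in \gc$. In
other words,
\[
\theta \coloneqq e_{-1} + \partial
\]
is an endomorphism of the module $P_m$. The operators $e_{-1}$ and $\partial$
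commute, so for $w \in P_m$:
\[
\Phi(\theta^Nw) = \sum_{l=0}^N \binom{N}{l}\, e_{-1}^{N-l}\,\Phi(\partial^lw).
\]
Only finitely many of the $\partial^lw$ are non-zero, and each $\Phi(\partial^lw)$
is carried into $M$ by a power of $e_{-1}$. Hence, for each $w$, we have
$\Phi(\theta^Nw) \in M$ for all sufficiently large $N$.

Write $P_m = \Gamma(\sG)$ for a $D$-module $\sG$. There is a coherent submodule
$\sF \subset \sG$ such that $\Gamma(\sF) \subset P_m$ contains $1 \otimes \vac$.
By \S \ref{ss:gamma}, $\Gamma(\sF)$ is finitely generated. So for $N$ large,
$\Phi\theta^N$ maps all of $\Gamma(\sF)$ into $M$. This map is non-zero, as it
sends $1 \otimes \vac$ to $e_{-1}^Nv \neq 0$.
\end{proof}

\section{The localization theorem}\label{s:loc}

\subsection{}

We now deduce the main theorem.

\begin{thm}\label{t:main}
If $G$ has semisimple rank $1$, then $\GH:\sC \to \sD$ is a $t$-exact equivalence.
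\end{thm}

By Lemma \ref{l:isogeny}, it is enough to treat $G = PGL_2 \times A$. Let
$\Loc:\sD \to \sC$ be the right adjoint to the continuous functor $\GH$. By
\S \ref{ss:hecke}, the unit $\id \to \Loc \circ\, \GH$ is an isomorphism.

\subsection{Detecting the lowest cohomology}

\begin{lem}\label{l:detect}
Let $M \in \sD^+$. If $\Loc(M) \in \sC^{\geq 0}$, then $M \in \sD^{\geq 0}$. If
$\Loc(M) = 0$, then $M = 0$.
\end{lem}

\begin{proof}
Suppose $M \neq 0$. As $\sD^+ = D^+(\sA)$, there is a least $d$ with
$H^d(M) \neq 0$. Theorem \ref{t:key} provides a $D$-module $\sF$ with:
\[
H^0\uHom_{\sC}(\ind(\sF)[-d],\Loc(M)) = H^0\uHom_{\sD}(\Gamma(\sF)[-d],M)
= \Hom_{\sA}(\Gamma(\sF),H^d(M)) \neq 0.
\]
Since $\ind(\sF)[-d] \in \sC^{\leq d}$, this shows that
$\Loc(M) \notin \sC^{\geq d+1}$. Both assertions follow.
\end{proof}

\subsection{Boundedness}

Lemma \ref{l:detect} applies only to objects that are bounded below, and we do
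not yet know that $\GH$ maps $\sC^+$ to $\sD^+$. The next lemma gets around this.

\begin{lem}\label{l:approx}
Every $X \in \sC^{\geq 0}$ is a filtered colimit of objects
$X_n \in \sC^{\geq 0}$ with $\GH(X_n) \in \sD^+$.
\end{lem}

\begin{proof}
Put $Y = \Opr = \Spec(k[z_1,z_2,\ldots])$ and $Y_n = \Spec(k[z_1,\ldots,z_n])$.
Since $\pi$ factors through $\Spec(k)$, the projections $q_n:Y \to Y_n$ are maps
over $\bB\ld{G}$, and:
\[
Z \coloneqq Y \underset{\bB\ld{G}}{\times} Y = Y \times \ld{G} \times Y.
\]
Each $\sK \in \QCoh(Z)$ is the integral kernel of a $\Rep(\ld{G})$-linear
endofunctor of $\QCoh(Y)$. It therefore defines an endofunctor $T_{\sK}$ of
$\sC$, and $\sK \mapsto T_{\sK}(X)$ commutes with colimits.

Let $\sK_n$ be the structure sheaf of the closed subscheme
$Y \times_{Y_n} Y \subset Z$, and let $\sO_{\Delta}$ be that of the diagonal
$Y \subset Z$. By base change:
\[
T_{\sO_Z} = \ind \circ \Oblv, \qquad
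T_{\sK_n} = \id \otimes\, q_n^*q_{n,*}, \qquad
T_{\sO_{\Delta}} = \id.
\]
Put $X_n = T_{\sK_n}(X)$. As $\colim_n \sK_n = \sO_{\Delta}$, we have
$\colim_n X_n = X$.

The algebra $\fz$ is free over $k[z_1,\ldots,z_n]$. So $q_{n,*}q_n^*$ is a direct
sum of copies of the identity, as a $\QCoh(Y_n)$-linear functor. Since $\pi$
factors through $q_n$, it follows that $\Oblv(X_n)$ is a direct sum of copies of
$\Oblv(X)$. By \eqref{eq:coconn}, $X_n \in \sC^{\geq 0}$.

Finally, $\sK_n$ is the flat pullback of a coherent sheaf on the smooth affine
variety $Y_n \times \ld{G} \times Y_n$. It is therefore perfect, i.e., it lies in
the thick subcategory generated by $\sO_Z$. So $\GH(X_n)$ lies in the thick
subcategory generated by:
\[
\GH(\ind(\Oblv(X))) = \Gamma(\Oblv(X)).
\]
This object lies in $\sD^{\geq 0}$ because $\Gamma$ is $t$-exact. Hence
$\GH(X_n) \in \sD^+$.
\end{proof}

\subsection{Conclusion}

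\begin{proof}[Proof of Theorem \ref{t:main}]
We already know that $\GH$ is fully faithful.

\Step{1}
We show that $\GH$ is $t$-exact. It is right $t$-exact by the definition of
$\sC^{\leq 0}$, because $\GH \circ \ind = \Gamma$ is.

Let $X \in \sC^{\geq 0}$, and write $X = \colim_n X_n$ as in
Lemma \ref{l:approx}. Then $\GH(X_n)$ lies in $\sD^+$, and
$\Loc(\GH(X_n)) \simeq X_n$ lies in $\sC^{\geq 0}$. By Lemma \ref{l:detect},
$\GH(X_n) \in \sD^{\geq 0}$. As $\sD^{\geq 0}$ is closed under filtered colimits,
we obtain $\GH(X) \in \sD^{\geq 0}$.

\Step{2}
We show that $\GH$ is essentially surjective. Let $M \in \sD^+$, and let $N$ be
the cone of the counit $\GH(\Loc(M)) \to M$. The functor $\Loc$ is left
$t$-exact, being right adjoint to a right $t$-exact functor. So $N \in \sD^+$ by
Step 1. Full faithfulness gives $\Loc(N) = 0$, and then $N = 0$ by
Lemma \ref{l:detect}.

Thus the essential image of $\GH$ contains $\sD^+$. It is closed under colimits,
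because $\GH$ is continuous and fully faithful. By \S \ref{ss:ren}, it is all of
$\sD$.
\end{proof}

\end{document}
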